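\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cP}{\mathcal P}

\title{Short Proofs for Line Percolation\\ in Finite Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbner, Keszegh, M\'esz\'aros, Patk\'os, and Vizer proved that in a projective plane of order $q$, line percolation with infection parameter $(1-o(1))q$ needs $(1-o(1))q^2$ initially infected points. We replace their linear programming argument by one application of the Cauchy--Schwarz inequality, which also gives the quantitative form of the theorem. We further give a short proof of their theorem on random initial sets.
\end{abstract}

\section{Introduction}

In bootstrap percolation an infection spreads from an initial set by a fixed rule, and one asks which initial sets infect everything. Balister, Bollob\'as, Lee, and Narayanan \cite{BBLN} introduced {\it line percolation}, in which the axis parallel lines of a grid transmit the infection. It is a relative of the process on the Hamming torus studied by Gravner, Hoffman, Pfeiffer, and Sivakoff \cite{GHPS}. Gerbner, Keszegh, M\'esz\'aros, Patk\'os, and Vizer \cite{GKMPV} carried the model over to finite projective planes.

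Let $\Pi_q$ be any projective plane of order $q$, with point set $\cP$. As in \cite{GKMPV}, the infection parameter is an integer $r\ge 3$, and we take $r\le q+1$. Start from $A^0=A\subseteq\cP$. In {\it round $s$} we obtain $A^s$ from $A^{s-1}$ by adding all points of every line $l$ with $|l\cap A^{s-1}|\ge r$. The set $A$ {\it percolates} if $A^s=\cP$ for some $s$, and $m_r(\Pi_q)$ is the least size of such a set.

The lines can also be infected one at a time. Given a percolating set $A$, list all lines $l$ according to the first $s$ with $|l\cap A^s|\ge r$, breaking ties arbitrarily. In this {\it percolating sequence} $l_1,l_2,\dots$, each $l_i$ has at least $r$ points in $A\cup l_1\cup\dots\cup l_{i-1}$.

We reprove all three theorems of \cite{GKMPV}, as listed in the table below. (Our references are to the arXiv version of that paper.)

\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|}
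\hline
\text{Result for }\Pi_q & \text{in \cite{GKMPV}} & \text{here}\\
\hline\hline
m_{(1-o(1))q}=(1-o(1))q^2 & \text{Thm.~10} & \text{Thm.~\ref{main} i)}\\
\hline
m_{(1-\alpha)q}\ge\bigl(\frac{j}{j+2}-o(1)\bigr)q^2\ \text{ if }\alpha\le\frac1{(j+1)(j+2)} & \text{Thm.~11} & \text{Thm.~\ref{main} ii)}\\
\hline
\text{threshold }q^{-1-2/r}\text{ and bottleneck phenomenon} & \text{Thm.~26} & \text{Thm.~\ref{random}}\\
\hline
\end{array}
\]

\medskip

The only earlier proofs that we know are the original ones. To bound $m_r$, Gerbner et al.\ take the first $N$ lines of a percolating sequence and record, step by step, how many points have each multiplicity. This produces a linear program with $j+1$ variables and $j+3$ constraints, whose optimal vertex they identify and verify. We keep their idea of stopping after $N$ lines, but use only the size of the union of these lines. Stopping a process and bounding the size of the infected set is also the method of Kalinowski, Kam\v{c}ev, and Sudakov \cite{KKS} for zero forcing, and of Bonato et al.\ \cite{BJMMZ} for lazy hypergraph burning, which in $\Pi_q$ is the case $r=q$.

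In the random setting the mechanism is that of \cite{GKMPV}: the first infected line sets off other lines that hold $r-1$ points. We find those lines in disjoint batches of random points, a form of the sprinkling used for grids in \cite{BBLN,GHPS}. Disjointness removes the need to estimate how many such lines there are and how many pass through one point. We also need no transfer theorem between random models and no separate argument for $r=3$.

\section{Standard facts and general observations}

The plane $\Pi_q$ has $q^2+q+1$ points and as many lines, with $q+1$ points on each line and $q+1$ lines through each point. Two lines share exactly one point, and two points lie on exactly one line. Our first observation is a special case of Corr\'adi's lemma \cite{Corradi}, with its usual proof.

\begin{proposition}\label{cover}
The union $B$ of $N\ge1$ distinct lines $l_1,\dots,l_N$ has at least $\frac{N}{N+q}(q+1)^2$ points.
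\end{proposition}

\begin{proof}
Let $d(P)$ be the number of these lines through $P$. Then
\[
\sum_{P\in B}d(P)=N(q+1),\qquad \sum_{P\in B}d(P)^2=\sum_{i,j}|l_i\cap l_j|=N(N+q).
\]
By the Cauchy--Schwarz inequality, $N^2(q+1)^2\le |B|\cdot N(N+q)$.
\end{proof}

The second observation is used only in Section \ref{sec:random}. The last step of its proof is the argument of \cite[Proposition 4]{GKMPV}.

\begin{proposition}\label{trigger}
Let $\binom r2\le q$. Suppose that $A$ contains pairwise disjoint sets $S_1,\dots,S_{2r}$ of size $r-1$, with $S_i\subseteq l_i$ for distinct lines $l_1,\dots,l_{2r}$. If some line $l$ has exactly $r$ points in $A$, then $A$ percolates.
\end{proposition}

\begin{proof}
At most $r$ of the sets $S_i$ meet $l$, so we may assume that $S_1,\dots,S_r$ do not. Round 1 infects $l$. For $i\le r$, the line $l_i$ now has $r$ infected points, namely those of $S_i$ and $l_i\cap l$. So $l_1,\dots,l_r$ are infected by round 2. Finally, let $P$ lie on none of these $r$ lines. They have at most $\binom r2$ intersection points, so one of the $q+1$ lines through $P$ avoids all of them. That line meets $l_1,\dots,l_r$ in $r$ distinct points, hence $P\in A^3$.
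\end{proof}

\section{Smallest percolating sets}

Let $A$ be a smallest percolating set, let $1\le N\le q^2+q+1$, and let $B$ be the union of the first $N$ lines of a percolating sequence. Each line infects at most $q+1-r$ new points, so
\begin{equation}\label{steps}
|B|\le |A|+N(q+1-r).
\end{equation}
By Proposition \ref{cover},
\begin{equation}\label{key}
m_r(\Pi_q)\ge\frac{N}{N+q}(q+1)^2-N(q+1-r).
\end{equation}
It only remains to choose $N$.

\begin{thm}\label{main}
Let $q\to\infty$.
\begin{itemize}
\item[i)] If $r=(1-o(1))q$, then $m_r(\Pi_q)=(1-o(1))q^2$.
\item[ii)] Let $j$ be a positive integer and $\alpha$ a constant with $\frac1{(j+2)(j+3)}<\alpha\le\frac1{(j+1)(j+2)}$. If $r=(1-\alpha+o(1))q$, then
\[
m_r(\Pi_q)\ge\Bigl(\frac{j}{j+2}-o(1)\Bigr)q^2\ge\bigl(1-2\sqrt\alpha-2\alpha-o(1)\bigr)q^2.
\]
\end{itemize}
\end{thm}

\begin{proof}
For $r=(1-\alpha+o(1))q$ and any fixed $x>0$, taking $N=\lceil xq\rceil$ in \eqref{key} gives
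\begin{equation}\label{limit}
m_r(\Pi_q)\ge\Bigl(\frac{x}{x+1}-\alpha x-o(1)\Bigr)q^2.
\end{equation}
For i), put $\alpha=0$ and let $x$ be arbitrarily large. The matching upper bound is $|\cP|=q^2+q+1$. For ii), put $x=j+1$, so that $\alpha x\le\frac1{j+2}$. This gives the first inequality, and the second holds because
\[
\frac1{j+2}=\frac1{j+3}+\frac1{(j+2)(j+3)}<\sqrt\alpha+\alpha.\qedhere
\]
\end{proof}

We end the section with two remarks, which the proof does not need.

First, for $0<\alpha<1$ the best choice in \eqref{limit} is $x=\alpha^{-1/2}-1$. It improves the constant in ii) to $(1-\sqrt\alpha)^2$. One can also recover the exact optimum of the linear program in \cite{GKMPV}. As $d(P)$ is an integer, $(d(P)-j-1)(d(P)-j-2)\ge0$. Summing this over $P\in B$ and using \eqref{steps} gives
\[
m_r(\Pi_q)\ge Nr-\frac{j}{j+2}N(q+1)-\frac{N(N-1)}{(j+1)(j+2)}.
\]

Second, for $r=q$ and $N=\lfloor q^{3/2}\rfloor$, inequality \eqref{key} yields
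\[
m_q(\Pi_q)\ge q^2-(2+o(1))q^{3/2}.
\]
A remark after Theorem 10 of \cite{GKMPV} asserts that $m_q(\Pi_q)=q^2+O(q)$. This is false in general, since the exponent $3/2$ cannot be lowered. Indeed, if $q$ is a square prime power, the Hermitian curve in $PG(2,q)$ has $q^{3/2}+1$ points, each on a line that meets the curve nowhere else \cite{Hirschfeld}. (This is the standard example of a large induced point-line matching, see \cite{HPVZ}.) For $r=q$ its complement percolates in one round, so $m_q(PG(2,q))\le q^2-q^{3/2}+q$.

\section{Critical probability and the bottleneck}\label{sec:random}

Give the points of $\Pi_q$ independent uniform labels from $[0,1]$, and let $\Pi_q(p)$ be the set of points with label at most $p$. It contains each point independently with probability $p$. Listing the points by increasing label gives a uniformly random order, of which every $\Pi_q(p)$ is an initial segment. Let $\tau_r$ be the length of the shortest initial segment with $r$ collinear points, and let $\tau_{perc,r}$ be that of the shortest percolating one. Nothing spreads without $r$ collinear points, so $\tau_r\le\tau_{perc,r}$.

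Write $\theta_k=q^{-1-2/k}$, and let {\it w.h.p.}\ mean with probability tending to 1 as $q\to\infty$. We need one routine second moment estimate. Versions of it appear in \cite{GKMPV} and, for vector spaces, in \cite{KLPY}.

\begin{proposition}\label{collinear}
Fix $k\ge2$. If $p/\theta_k\to0$, then w.h.p.\ $\Pi_q(p)$ has no $k$ collinear points. If $p/\theta_k\to\infty$, then w.h.p.\ it has $k$ collinear points.
\end{proposition}

\begin{proof}
The number $X$ of collinear $k$-subsets of $\Pi_q(p)$ has mean
\[
\mu=(q^2+q+1)\binom{q+1}{k}p^k=\Theta\bigl((p/\theta_k)^k\bigr),
\]
so Markov's inequality gives the first statement.

For the second, replace $p$ by $\min\{p,1/q\}$, so that $qp\le1$ and still $p/\theta_k\to\infty$. A collinear $k$-set $S$ meets $O(q^k)$ collinear $k$-sets $T$ in exactly one point. It meets $O(q^{k-i})$ of them in exactly $i\ge2$ points, as these lie on the line of $S$. Disjoint sets appear independently, hence
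\[
\Var X\le\sum_{S\cap T\ne\emptyset}p^{|S\cup T|}
=\mu\cdot O\Bigl(q^kp^{k-1}+\sum_{i=2}^k(qp)^{k-i}\Bigr)
=O\Bigl(\frac{\mu^2}{q^2p}+\mu\Bigr).
\]
This is $o(\mu^2)$, since $\mu\to\infty$ and $q^2p\ge p/\theta_k\to\infty$. By Chebyshev's inequality, $X>0$ w.h.p.
\end{proof}

\begin{thm}\label{random}
Fix $r\ge3$ and let $\omega=\omega(q)\to\infty$. Each of the following holds w.h.p.
\begin{itemize}
\item[\textbf{(a)}] The set $\Pi_q(\theta_r/\omega)$ does not percolate.
\item[\textbf{(b)}] The set $\Pi_q(\omega\theta_r)$ percolates.
\item[\textbf{(c)}] $\tau_r=\tau_{perc,r}$.
\end{itemize}
\end{thm}

\begin{proof}
Part \textbf{(a)} is immediate from Proposition \ref{collinear}.

For \textbf{(c)}, put $\rho=\sqrt{\theta_{r-1}\theta_r}$, so that $\rho/\theta_{r-1}\to\infty$ and $\rho/\theta_r\to0$. Split $\Pi_q(2r\rho)$ into $2r$ batches, the $i$th consisting of the points with label in $((i-1)\rho,i\rho]$. Each batch is distributed as $\Pi_q(\rho)$. By Proposition \ref{collinear} and a union bound, w.h.p.\ the $i$th batch contains a collinear $(r-1)$-set $S_i$ for every $i\le 2r$, while $\Pi_q(2r\rho)$ has no $r$ collinear points.

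Assume that this happens, and let $A$ consist of the first $\tau_r$ points. Then $A$ contains $\Pi_q(2r\rho)$, and so contains the disjoint sets $S_i$. No two of them lie on the same line, since $2(r-1)\ge r$. By the definition of $\tau_r$, some line has exactly $r$ points in $A$. Thus $A$ percolates by Proposition \ref{trigger}, which proves \textbf{(c)}.

Finally, by Proposition \ref{collinear} the initial segment $\Pi_q(\omega\theta_r)$ w.h.p.\ has $r$ collinear points, in which case it contains $A$. This proves \textbf{(b)}.
\end{proof}

Parts \textbf{(a)} and \textbf{(b)} also hold for $r=2$. The proof of \textbf{(a)} is unchanged. For \textbf{(b)}, w.h.p.\ the first three points lie in $\Pi_q(\omega/q^2)$ and are not collinear, and any such triple percolates.

\begin{thebibliography}{9}

\bibitem{BBLN} P. Balister, B. Bollob\'as, J. Lee, and B. Narayanan, Line percolation, {\it Random Structures Algorithms} 52 (2018), 597--616.

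\bibitem{BJMMZ} A. Bonato, C. Jones, T. G. Marbach, T. Mishura, and Z. Zhang, Hypergraph burning, matchings, and zero forcing, arXiv:2412.04389 (2024).

\bibitem{Corradi} K. Corr\'adi, Problem at the Schweitzer competition, {\it Mat. Lapok} 20 (1969), 159--162.

\bibitem{GKMPV} D. Gerbner, B. Keszegh, G. M\'esz\'aros, B. Patk\'os, and M. Vizer, Line percolation in finite projective planes, arXiv:1608.00531 (2016).

\bibitem{GHPS} J. Gravner, C. Hoffman, J. Pfeiffer, and D. Sivakoff, Bootstrap percolation on the Hamming torus, arXiv:1202.5351 (2012).

\bibitem{Hirschfeld} J. W. P. Hirschfeld, {\it Projective Geometries over Finite Fields}, 2nd ed., Oxford University Press, 1998.

\bibitem{HPVZ} Z. Hunter, C. Pohoata, J. Verstraete, and S. Zhang, Large point-line matchings and small Nikodym sets, arXiv:2601.19879 (2026).

\bibitem{KKS} T. Kalinowski, N. Kam\v{c}ev, and B. Sudakov, Zero forcing number of graphs, arXiv:1705.10391 (2017).

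\bibitem{KLPY} J. H. Kim, B. Lund, T. Pham, and S. Yoo, Threshold functions for incidence properties in finite vector spaces, arXiv:2203.12801 (2022).

\end{thebibliography}
\end{document}
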